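# An elementary proof of the Cauchy and Peter–Weyl filtrations for the Iwahori algebra in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Makedonskyi and Orr constructed filtrations on the symmetric algebra of the Iwahori algebra of $\mathfrak{gl}_n$ and on the functions on the Iwahori group of $SL_n$. They identified the layers with tensor products of generalized global Weyl modules and with their duals. We prove both theorems directly from the defining relations of the modules, by letting the bimodule act on a tensor product of exterior powers. No Macdonald polynomials, Cauchy identities or homological algebra are used.

## 1. Introduction

Let $\mathcal I$ be the Iwahori algebra. The main results of [FMO] are the following. All objects are defined below.

**Theorem 1** ($\mathfrak{gl}_n$). *The filtration $\mathcal F$ of $S(\mathcal I)$ satisfies $\mathcal F_\lambda/\sum_{\mu\succ\lambda}\mathcal F_\mu\cong\mathbb D_\lambda\otimes_{\mathcal A_\lambda}\mathbb U^o_\lambda$.*

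**Theorem 2** ($\mathfrak{sl}_n$). *The filtration $\mathcal G$ of $\Bbbk[\mathbf I]$ satisfies $\mathcal G_\lambda/\sum_{\mu\prec\lambda}\mathcal G_\mu\cong(\mathbb D_\lambda\otimes_{\mathcal A_\lambda}\mathbb U^o_\lambda)^\vee$.*

They extend van der Kallen's theorem for Borel subgroups [vdK].

**Previous proofs.** The tensor product easily maps onto the layer, and the difficulty is injectivity. In [FMO] it is obtained by comparing characters. This requires:

- the Mimachi–Noumi identity for nonsymmetric Macdonald polynomials [MN];
- the presentation of affine Demazure modules and their character formula [S, I];
- the character and freeness theorems of [FKM].

Feigin, Khoroshkin, Makedonskyi and Orr [FKMO] later extended Theorem 2 to all simple Lie algebras, using stratified categories and Macdonald polynomials. These are the only proofs I know.

**What is new.** We prove injectivity directly. On a suitable vector space $V$, the generator $1_\lambda$ of a layer acts as a projector $v_\lambda\otimes v_\lambda^*$ of rank one. So $x1_\lambda y$ acts as $xv_\lambda\otimes v_\lambda^*y$, and the tensor product can be read off. This argument (§3) treats $\mathfrak{gl}_n$ and $\mathfrak{sl}_n$ together.

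Every fact about the modules that it needs is proved here. Theorem 1 is complete at the end of §5. A short deformation argument (§6) then gives freeness over $\mathcal A_\lambda$ and Theorem 2. Beyond basic Lie theory and the graded Nakayama lemma, we quote only the fact that reduced words are connected by braid moves. We do not treat other Lie types.

**Credit.** In the finite-dimensional setting, sums of products of Demazure modules inside $V\otimes V^*$ are used in [KM]; see also [BP]. Proposition 5(a) is known [CL, FM, FMO2]. Part (b) is an inclusion of level one Demazure modules, and the quotients in (c) are studied in [NS]. Sections 4 and 5 are a short type A version of the decomposition procedure of [FM]. They use the Yang–Baxter equation of [BFP], the quadratic relations of [FK] and a count of Lenart [L], all reproved below.

## 2. Definitions and statement

Let $\Bbbk$ have characteristic $0$. Let $\mathfrak g$ be $\mathfrak{gl}_n$ or $\mathfrak{sl}_n$, with diagonal subalgebra $\mathfrak h$. The algebra $\mathcal I\subset\mathfrak g[z]$ consists of the matrices that are upper triangular at $z=0$. It is graded by the degree in $z$. Put
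$$e_{ij}=E_{ij}\ \ (i<j),\qquad e_{ij}=zE_{ij}\ \ (i>j),\qquad \mathcal I_{ij}=\Bbbk[z]e_{ij}.$$
Let $\mathcal U=U(\mathcal I)$ and $C=U(z\mathfrak h[z])$, and put
$$H_i(t)=\exp\Big(-\sum_{r\ge1}(z^rE_{ii})\,t^r/r\Big).$$
For $\mathfrak{sl}_n$ we use only the ratios $H_j/H_i$, which lie in $C[[t]]$.

### Weights

For $\mathfrak{gl}_n$, let $\mathcal P$ be the set of $\mu\in\mathbb Z_{\ge0}^n$ with a fixed sum $N$. For $\mathfrak{sl}_n$, let $\mathcal P$ be the weight lattice, and represent each weight by the integer vector with smallest entry $0$.

Write $\mu_+$ for the decreasing rearrangement of $\mu$. For weights in different $S_n$-orbits, $\mu\prec\nu$ means that $\nu_+-\mu_+$ is a sum of positive roots. Within an orbit, $\prec$ is the Bruhat order, generated by $\mu\prec s_{ij}\mu$ for $i<j$ and $\mu_i>\mu_j$.

### Modules

For $\xi\in\mathbb R^n_{\ge0}$, let $\mathbb W(\xi)$ be the left $\mathcal U$-module generated by a vector $w$ of weight $\lfloor\xi\rfloor$ and degree $0$, with relations
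$$\mathcal I_{ij}^{\,l}\,w=0\quad\text{for all integers } l>\max(0,\xi_j-\xi_i).\tag{1}$$
For $\mathfrak{gl}_n$ we choose a smallest coordinate $\xi_\ell$ and also require
$$\deg_t H_\ell(t)w\le\xi_\ell.\tag{2}$$
The algebra $C$ acts on the right by $(xw)c=xcw$. The *local* module is $W(\xi)=\mathbb W(\xi)\otimes_C\Bbbk$.

Right modules $\mathbb W^o(\xi)$ and $W^o(\xi)$ are defined likewise, with $w\,\mathcal I_{ji}^{\,l}=0$ in (1). The anti-automorphism $E_{ij}\mapsto E_{n+1-j,\,n+1-i}$ of $\mathcal I$ turns statements about left modules into statements about right modules.

For any $0<\theta_1<\dots<\theta_n<1$, put
$$\mathbb D_\lambda=\mathbb W(\lambda+\theta),\qquad \mathbb U^o_\lambda=\mathbb W^o(\lambda+\theta).$$
Their generators are $d_\lambda,u_\lambda$, and their local versions are $D_\lambda,U^o_\lambda$.

These are the modules of [FMO, §4], where $\lambda=\sigma(\lambda_-)$ with $\sigma$ shortest. There, (2) appears as a tensor factor of symmetric polynomials in $\lambda_\ell$ variables, and the power relations are imposed only on $e_{ij}$. The latter makes no difference, by the following standard lemma (cf. [G]).

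**Lemma 3.** *Let $e=e_{ij}$, and let $v$ be a weight vector with $\mathcal I_{ji}v=0$ and $e^{k+1}v=0$.*

1. *We have $\mathcal I_{ij}^{k+1}v=0$ and $\deg_t(H_j/H_i)(t)v\le k$.*
2. *If $k\ge1$ and $z\mathfrak h[z]v=0$, then $e^kv$ is killed by $z\mathfrak h[z]$, by $\mathcal I_{ij}$ and by $\mathcal I_{ji}^k$.*

*Proof.* Complete $e$ and $h=E_{ii}-E_{jj}$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak g[z^{\pm1}]$. Then $\mathcal I_{ji}=z\Bbbk[z]f$. For $b\in z\Bbbk[z]$ and $p=1+stb$, multiplying $2\times2$ matrices gives
$$\exp(tbf)\exp(se)=\exp(-(\log p)h)\,\exp(spe)\,\exp(tbp^{-1}f).$$
By the Campbell–Hausdorff formula this also holds in $\mathcal U[[s,t]]$. Apply it to $v$, which the last factor fixes.

The component that shifts the weight by $(k+1)(\varepsilon_i-\varepsilon_j)$ gives $(pe)^{k+1}v=0$. Polarizing in $b$ gives $\mathcal I_{ij}^{k+1}v=0$. For $b=-z$, the component that preserves the weight gives
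$$(H_j/H_i)(st)\,v=\sum_{r\le k}\frac{(-st)^r}{r!^2}(zf)^re^rv.$$

For part 2, we have $0=(z^rf)e^{k+1}v=-k(k+1)e^{k-1}(z^re)v$ for $r\ge1$. Hence $z\mathfrak h[z]$ kills $e^kv$. Part 1 shows that $\mathcal I_{ij}$ does too. Finally, $\mathcal I_{ji}^ke^k$ has weight zero and positive degree, so it kills $v$ by the PBW theorem in rank one. ∎

Sort the coordinates as $\xi_{i_1}\ge\dots\ge\xi_{i_n}$. The nonconstant coefficients of the series $H_{i_r}/H_{i_{r+1}}$, together with those of $H_{i_n}$ for $\mathfrak{gl}_n$, freely generate $C$. Let $A(\xi)$ be the polynomial ring obtained by setting to zero the coefficients of degree greater than $\xi_{i_r}-\xi_{i_{r+1}}$, respectively $\xi_{i_n}$.

By Lemma 3 and (2), $C$ acts on $\mathbb W(\xi)$ and $\mathbb W^o(\xi)$ through $A(\xi)$. The graded dimension of $A(\xi)$ is
$$a(\xi)=(q)^{-1}_{\lfloor\xi_{i_n}\rfloor}\prod_{r<n}(q)^{-1}_{\lfloor\xi_{i_r}-\xi_{i_{r+1}}\rfloor},\qquad (q)_k=(1-q)\cdots(1-q^k),\tag{3}$$
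with the first factor omitted for $\mathfrak{sl}_n$. Put
$$\mathcal A_\lambda=A(\lambda+\theta),\qquad \mathbb T_\lambda=\mathbb D_\lambda\otimes_{\mathcal A_\lambda}\mathbb U_\lambda^o=\mathbb D_\lambda\otimes_C\mathbb U_\lambda^o.$$

### The bimodule

For $\mathfrak{gl}_n$, let $R=S^N(\mathcal I)$, identified with the algebra of symmetric tensors in $\mathcal I^{\otimes N}$. An element $x\in\mathcal I$ acts on either side by multiplication with $\sum1\otimes\dots\otimes x\otimes\dots\otimes1$.

Let $1_\mu$ be the sum of the tensors $E_{i_1i_1}\otimes\dots\otimes E_{i_Ni_N}$ in which each index $i$ occurs $\mu_i$ times. It is a nonzero multiple of the monomial $\prod E_{ii}^{\mu_i}$. We set $1_\mu=0$ if $\mu$ has a negative entry.

For $\mathfrak{sl}_n$, write $\mathcal I=\mathfrak h\oplus\mathfrak n$ with $\mathfrak n=z\mathfrak h[z]\oplus\bigoplus\mathcal I_{ij}$. Let $R=\bigoplus_{\mu\in\mathcal P}U(\mathfrak n)1_\mu$ be the enveloping algebra with orthogonal weight idempotents $1_\mu$.

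In both cases
$$h1_\mu=\mu(h)1_\mu,\qquad x1_\mu=1_{\mu+\gamma}x\tag{4}$$
for $h\in\mathfrak h$ and $x\in\mathcal U$ of weight $\gamma$.

For an upper set $X\subset\mathcal P$, put $J_X=\sum_{\mu\in X}\mathcal U1_\mu\mathcal U$. Then $J_{\mathcal P}=R$. For $\mathfrak{gl}_n$ this holds because $R$ is spanned by the tensors $x^{\otimes N}$, and Newton's identities express these through the images of $x,x^2,\ldots\in\mathcal I$.

**Theorem 4.** *Let $\lambda$ be a minimal element of an upper set $X\subset\mathcal P$. Then*
$$\mathbb T_\lambda\longrightarrow J_X/J_{X\setminus\lambda},\qquad xd_\lambda\otimes u_\lambda y\longmapsto x1_\lambda y,$$
*is an isomorphism of graded bimodules. Moreover, $\mathbb D_\lambda$ and $\mathbb U^o_\lambda$ are free over $\mathcal A_\lambda$.*

By definition $\mathcal F_\lambda=J_{\{\mu\succeq\lambda\}}$, so Theorem 1 is the case $X=\{\mu\succeq\lambda\}$. Theorem 2 follows by duality in §7.

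## 3. The main argument

Let $\Lambda=\lambda_+$ have columns of lengths $n_1,\dots,n_m$, and let $\mathcal O=S_n\Lambda$. Put
$$K=\Bbbk(z_1,\dots,z_m),\qquad V=\textstyle\bigwedge^{n_1}K^n\otimes_K\dots\otimes_K\bigwedge^{n_m}K^n.$$
Here $\mathcal I$ acts on the $c$-th factor by evaluation at $z=z_c$. By Lagrange interpolation $K\otimes\mathcal I\to(K\otimes\mathfrak g)^m$ is onto. So $V$ and $V^*$ are irreducible over $K\otimes\mathcal I$.

The algebra $R$ acts on $V$, with $1_\mu$ acting as the projector onto weight $\mu$. For $\mathfrak{gl}_n$, this is seen by embedding $V$ in $(K^n)^{\otimes N}$ as the tensors that are antisymmetric in each column.

Every weight $\nu\notin\mathcal O$ of $V$ has $\nu_+$ strictly dominated by $\Lambda$. For $\mu\in\mathcal O$ the weight space is a line. It is spanned by the tensor $v_\mu$ whose $c$-th factor is the wedge of the basis vectors indexed by $\{i:\mu_i\ge c\}$. So $1_\mu$ acts as $v_\mu\otimes v_\mu^*$.

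The series $H_i(t)$ multiplies $v_\mu$ and $v_\mu^*$ by $\prod_{c\le\mu_i}(1-tz_c)$. This identifies $A(\mu)$ with the ring $A\subset K$ of polynomials symmetric in each group of variables $z_c$ with equal $n_c$. Let $A_+$ be its ideal of elements without constant term.

Define the graded $A$-modules
$$L_\mu=\mathcal Uv_\mu\subset V,\qquad M_\mu=v_\mu^*\mathcal U\subset V^*,\qquad M_Y=\sum_{\mu\in Y}M_\mu.$$
If $i<j$ and $k=\mu_i-\mu_j>0$, then up to nonzero constants
$$E_{ij}^kv_{s_{ij}\mu}=v_\mu,\qquad v_\mu^*E_{ij}^k=v^*_{s_{ij}\mu}.\tag{5}$$
So $L_\mu$ increases and $M_\mu$ decreases with $\mu$. Let $L$ be the largest $L_\mu$, attained when $\mu$ is weakly increasing.

**Proposition 5.** *Let $\mu\in\mathcal O$.*

**(a)** *The natural maps $\mathbb W(\mu)\to L_\mu$ and $\mathbb W^o(\mu)\to M_\mu$ are isomorphisms. These modules are free over $A$, and their $A$-bases are $K$-bases of $V$ and $V^*$.*

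**(b)** *The assignment $d_\mu\mapsto v_\mu$ defines an injection $D_\mu\to L/A_+L$.*

**(c)** *If $\mu$ is minimal in an upper set $Y$ of $\mathcal O$, then $u_\mu\mapsto v_\mu^*$ defines an isomorphism $\mathbb U^o_\mu\to M_Y/M_{Y\setminus\mu}$. The module $\mathbb U^o_\mu$ is free over $\mathcal A_\mu$.*

The proposition is proved in §§4–6.

*Proof of Theorem 4.* Let $\xi=\lambda+\theta$ and $l>\max(0,\xi_j-\xi_i)$, and put $\nu=\lambda+l(\varepsilon_i-\varepsilon_j)$. There are two possibilities.

- If $l>\lambda_j-\lambda_i$, then $\nu_+$ strictly dominates $\lambda_+$.
- If $l=\lambda_j-\lambda_i$, then $j<i$ and $\nu=s_{ij}\lambda\succ\lambda$.

In both cases (4) shows that $\mathcal I_{ij}^l1_\lambda$ and $1_\lambda\mathcal I_{ji}^l$ lie in $J_{X\setminus\lambda}$. Relation (2) holds for $1_\lambda$ because $H_\ell(t)$ acts as $(1-tzE_{\ell\ell})^{\otimes N}$. Also $C$ commutes with $1_\lambda$. So the map is well defined, and it is clearly onto.

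Choose homogeneous $x_1,\dots,x_r\in\mathcal U$ such that the $x_ad_\lambda$ form a basis of $D_\lambda$. By Nakayama's lemma, every element of $\mathbb T_\lambda$ has the form $\sum_ax_ad_\lambda\otimes u_\lambda y_a$. Suppose that its image $\sum_a x_a1_\lambda y_a$ lies in $J_{X\setminus\lambda}$.

Since $\lambda$ is minimal in $X$, the weights of $V$ in $X$ form the set $Y=X\cap\mathcal O$. Acting on $V$ therefore gives
$$\sum_ax_av_\lambda\otimes v_\lambda^*y_a\ \in\ \operatorname{span}_\Bbbk\{v\otimes v':v\in L,\ v'\in M_{Y\setminus\lambda}\}\subset V\otimes_KV^*.$$
By (a) and (b), the vectors $x_av_\lambda$ are part of an $A$-basis of $L$, which is a $K$-basis of $V$. The corresponding coordinate forms $\phi_a:V\to K$ map $L$ into $A$. Applying $\phi_a\otimes1$ gives
$$v_\lambda^*y_a\in A\,M_{Y\setminus\lambda}=M_{Y\setminus\lambda}.$$
By (c), $u_\lambda y_a=0$ for every $a$. This proves injectivity.

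Finally, suppose $\sum_a x_ad_\lambda c_a=0$ with $c_a\in C$. Taking $y_a=c_a$ above gives $u_\lambda c_a=0$. So $c_a$ vanishes in $\mathcal A_\lambda$ by the freeness in (c). Hence $\mathbb D_\lambda$ is free. ∎

## 4. Crossing one wall

The *walls* are the hyperplanes on which some $\xi_j-\xi_i$ is an integer. Suppose that $\xi$ lies on exactly one wall, $\xi_j-\xi_i=k\ge1$. Put
$$W^-(\xi)=W(\xi)/\mathcal Ue_{ij}^kw.$$
By Lemma 3, $W^-(\xi)$ has the relations (1) of the adjacent alcove where $\xi_j-\xi_i<k$, which we call the inner side. The module $W(\xi)$ has those of the outer side. The same notation applies to $\xi'=s_{ij}\xi$, with $i$ and $j$ exchanged.

Call $e_{ab}$ *blocked* if $e_{ab}=e_{ac}e_{cb}$ as matrices, for some $c$ with $\xi_c$ strictly between $\xi_a$ and $\xi_b$. The matrix equation says that $c$ lies on the arc $b-1,b-2,\dots,a+1$ of the circle $\mathbb Z/n$.

**Lemma 6.** *Sending the generator to $e_{ij}^kw$ gives an exact sequence*
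$$W^-(\xi')\longrightarrow W(\xi)\longrightarrow W^-(\xi)\longrightarrow0.\tag{6}$$
*The first map is zero if $e_{ij}$ is blocked.*

*Proof.* Put $e=e_{ij}$. For a root vector $x=\pm z^rE_{ab}\in\mathcal I$ with $a\ne b$, put $\xi(x)=\xi_b-\xi_a$. We use the identity
$$x^ay^b=\sum_pp!\binom ap\binom bp\,y^{b-p}[x,y]^px^{a-p},\tag{7}$$
valid whenever $[x,y]$ commutes with $x$ and $y$.

Being blocked means that $e=\pm[x,y]$ for root vectors with $\xi(x),\xi(y)>0$. In that case $\lfloor\xi(x)\rfloor+\lfloor\xi(y)\rfloor=k-1$. Then $x^ky^bw=0$ for all $b$: use (1) if $b>\xi(y)$, and (7) followed by (1) otherwise. Hence $(\operatorname{ad}y)^k(x^k)=\pm k!\,e^k$ kills $w$.

Now suppose that $e$ is not blocked. We check the relations of $W^-(\xi')$ on $e^kw$. By Lemma 3, it suffices to show $x^le^kw=0$ for root vectors $x\notin\mathcal I_{ij}\cup\mathcal I_{ji}$ and $l>\max(0,\xi'(x))$. This is clear if $x$ and $e$ share no index.

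If they share an index, either $[x,e]\neq0$ or they lie in the same row or column. In the latter case $x=\pm[e,y]$ or $e=\pm[x,y]$ for a root vector $y\in\mathcal I$, because exactly one of $z^rE_{ab}$ and $z^{-r}E_{ba}$ lies in $\mathcal I$. This leaves three cases.

*Case $y=[x,e]\ne0$.* Here $l>\xi'(x)=\xi(x)+k=\xi(y)$. By (7), $x^le^kw$ is a combination of the vectors $e^{k-p}y^px^{l-p}w$ with $p\le\min(k,l)$. If $p<l$ then $x^{l-p}w=0$. If $p=l$ then $y^lw=0$.

*Case $x=\pm[e,y]$.* Here $l>\xi'(x)=\xi(y)$, so $e^{k+l}y^lw=0$. By (7) and $e^{k+1}w=0$, this expression is a nonzero multiple of $x^le^kw$.

*Case $e=\pm[x,y]$.* Here $\xi'(x)=\xi(x)-k$, and one of $\xi(x),\xi(y)$ is negative. If $\xi(x)<0$, then $xe^kw=e^kxw=0$. If $\xi(y)<0$, then $yw=0$. So (7) shows that $0=y^kx^{k+l}w$ is a nonzero multiple of $x^le^kw$. ∎

## 5. A dimension count

Place tokens $1,\dots,n$ on the circle $\mathbb Z/n$, oriented by decreasing labels. A *placement* $p$ puts token $r$ at $p(r)$, one token at each place. Write $(x,y)$ for the open arc from $x$ to $y$.

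For $r<s$, swapping tokens $r$ and $s$ is *allowed* if no token $t$ with $r<t<s$ lies on $(p(r),p(s))$. We think of $r$ as travelling along this arc. For a function $f$ on placements, let $(Q_{rs}f)(p)$ be the value of $f$ after the swap if it is allowed, and $0$ otherwise. In a product of these operators the swaps are made from left to right.

For $\xi_1>\dots>\xi_n$, let $p\xi$ have $\xi_r$ in coordinate $p(r)$, and put $\delta_\xi(p)=\dim W(p\xi)$. At a wall $\xi_r-\xi_s=k$, Lemma 6 gives
$$\delta_{\rm outer}\le(1+Q_{rs})\,\delta_{\rm inner}.\tag{8}$$

Let $\eta=(2^{-1},\dots,2^{-n})$. Then $\delta_\eta$ is the constant function $\mathbf 1$. A minimal gallery of alcoves from $\Lambda+\eta$ to $\eta$ crosses all its walls inwards. So
$$\delta_{\Lambda+\eta}\le T\mathbf 1,$$
where $T$ is the product of the operators $1+Q_{rs}$ in the order of crossing.

**Lemma 7.** *The operator $T$ does not depend on the minimal gallery, and $T\mathbf 1\le\dim_KV$.*

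*Proof. Independence.* Any two minimal galleries are connected by braid moves [BB, Theorem 3.3.1]. So we need two facts: operators with disjoint indices commute, and
$$(1+a)(1+c)(1+b)=(1+b)(1+c)(1+a)\tag{9}$$
for $a=Q_{rs}$, $b=Q_{st}$, $c=Q_{rt}$ with $r<s<t$.

Two swaps with disjoint indices do not affect each other's conditions unless the indices interlace. If they interlace, then in either order both swaps are allowed exactly when their two arcs are disjoint. This gives the first fact.

For (9), let tokens $r,s,t$ be at places $x,y,v$. Let $\alpha_{xy}$ be $1$ if $(x,y)$ contains no token numbered strictly between $r$ and $s$, and $0$ otherwise. Define $\beta_{xy}$ likewise for $s$ and $t$.

The words $ab,bc,ca$ all lead to the places $(y,v,x)$. The words $ba,ac,cb$ all lead to $(v,x,y)$. The coefficient of $ab$ is $\alpha_{xy}\beta_{xv}$ and that of $ba$ is $\beta_{yv}\alpha_{xv}$. The other coefficients are:

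| | $bc$ | $ca$ | $ac$ | $cb$ |
|---|---|---|---|---|
| $y\in(x,v)$ | $\beta_{yv}\alpha_{xy}\beta_{xy}$ | $0$ | $\alpha_{xy}\alpha_{yv}\beta_{yv}$ | $0$ |
| $y\notin(x,v)$ | $0$ | $\alpha_{xv}\beta_{xv}\alpha_{vy}$ | $0$ | $\alpha_{xv}\beta_{xv}\beta_{yx}$ |

Concatenating arcs gives $ab=bc+ca$ and $ba=ac+cb$. So the quadratic terms of (9) agree. Also $b^2$ is a scalar, namely $1$ if $t=s+1$ and $0$ otherwise. Hence
$$acb=(ba-cb)b=b(ab-bc)=bca,$$
which proves (9).

*The bound.* Go from $\Lambda+\eta$ to $\eta$ along straight segments, removing one column of $\Lambda$ at a time. Removing a column of length $k$ crosses one wall for each pair $r\le k<s$, in order of increasing $\eta_r-\eta_s$. So the crossings come in rounds $r=k,\dots,1$, and within a round $s=k+1,\dots,n$.

The corresponding product, applied to $\mathbf 1$, counts the ways to run through this list from a given placement, either skipping each entry or making an allowed swap. We show that a run is determined by the final set of places of tokens $1,\dots,k$. There are then at most $\binom nk$ runs, and $T\mathbf 1\le\prod_c\binom n{n_c}=\dim_KV$.

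In round $r$, token $r$ travels forwards. A token $s>k$ whose turn has passed stays fixed for the rest of the round, and $r$ cannot pass it. In particular the first displaced token guards the starting place, so $r$ makes less than a full turn. Also $r$ must swap with $s$ exactly when $s$ stands on the remaining part of its route. So the round is determined by the place where $r$ stops.

Token $r$ cannot pass the tokens $r+1,\dots,k$, which are already at their final places. So it stops at the first of the final places of $r,\dots,k$ that it meets, counting its starting place. The final set therefore determines the stopping places of $1,2,\dots,k$ in turn. ∎

### Proof of Proposition 5(a)

The vector $v_\mu$ satisfies (1) for weight reasons, and it satisfies (2). So we have a map $\mathbb W(\mu)\to V$. Its image spans $V$ over $K$, by irreducibility.

Lift a homogeneous basis of $W(\mu)$ to $\mathbb W(\mu)$. By Nakayama's lemma the lifts generate $\mathbb W(\mu)$ over $A(\mu)=A$. So their images span $V$ over $K$. For $\mu=p\Lambda$ we have $W(\mu)=W(p(\Lambda+\eta))$, and hence
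$$\dim_KV\le\dim W(\mu)=\delta_{\Lambda+\eta}(p)\le(T\mathbf 1)(p)\le\dim_KV.\tag{10}$$
The images therefore form a $K$-basis of $V$. So the lifts form an $A$-basis, and the map is injective. The same argument applies on the right. ∎

**Corollary 8.** *If $e_{ij}$ is not blocked, the first map in (6) is injective.*

*Proof.* Each matrix $1+Q_{rs}$ is entrywise at least the identity. So a strict inequality in (8) at any step of a minimal gallery would contradict (10). Every facet inside the chamber $\xi_1>\dots>\xi_n$ is crossed by some minimal gallery from $\Lambda+\eta$ to $\eta$, once the gaps of $\Lambda$ are large. Thus (8) is always an equality. ∎

### Proof of Proposition 5(b)

If $\mu$ is weakly increasing, then $D_\mu=W(\mu)=L/A_+L$ by (a).

Otherwise choose $i$ with $k=\mu_i-\mu_{i+1}>0$, and put $\nu=s_{i,i+1}\mu\succ\mu$. Let $\xi=\nu+\theta$, where $\theta\in(0,1)^n$ is increasing except that $\theta_i=\theta_{i+1}$. Then $W(\xi)=D_\nu$ and $W^-(\xi')=D_\mu$.

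The element $e_{i,i+1}$ is never blocked. By Corollary 8, $d_\mu\mapsto E_{i,i+1}^kd_\nu$ embeds $D_\mu$ in $D_\nu$. Conclude by (5) and downward induction on $\mu$. ∎

### End of the proof of Theorem 1

By (1) and Lemma 3, $\mathbb U^o_\mu$ is the quotient of $\mathbb W^o(\mu)$ by the submodule generated by the vectors $wE_{ij}^{\mu_i-\mu_j}$ with $i<j$ and $\mu_i>\mu_j$. So (a) and (5) give
$$\mathbb U^o_\mu\cong M_\mu\Big/\sum_{\nu\in\mathcal O,\ \nu\succ\mu}M_\nu.\tag{11}$$
This is the isomorphism in (c) for $Y=\{\nu\in\mathcal O:\nu\succeq\mu\}$. It is the only case needed in §3 for Theorem 1, which is now proved.

## 6. Proof of Proposition 5(c)

Write $\dim_q$ for graded dimension, and compare series coefficientwise. Let $f(\xi)$ be the graded dimension of the weight $\Lambda$ subspace of $W(\xi)$, and let $g(\xi)=\dim_qW^o(\xi)$. For $\theta\in(0,1)^n$ with distinct coordinates, now in any order, put
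$$Z(\theta)=\sum_{\mu\in\mathcal O}a(\mu+\theta)\,f(\mu+\theta)\,g(\mu+\theta).$$

**Step 1: $Z$ does not depend on $\theta$.** Cross a hyperplane $\theta_i=\theta_j$ at a generic point. The terms with $\mu_i=\mu_j$ do not change. The others come in pairs $\mu,s_{ij}\mu$ with $k=\mu_j-\mu_i>0$.

On the hyperplane, put $\xi=\mu+\theta$ and $\xi'=s_{ij}\xi$. Let $f,g$ and $f',g'$ be the values on the inner sides of $\xi$ and $\xi'$. Put $\beta=0$ if $e_{ij}$ is blocked, and $\beta=q^{k\deg e_{ij}}$ otherwise. Define $\gamma$ in the same way from $e_{ji}$. By Lemma 6, Corollary 8 and their right-hand versions, the outer values are respectively
$$f+\beta f',\qquad g+\gamma g',\qquad f'+\gamma f,\qquad g'+\beta g.$$

Let $a=a(\xi)=a(\xi')$ be the outer value of (3). We claim that the inner value is $(1-\beta\gamma)a$. If no coordinate lies between $\xi_i$ and $\xi_j$, then $\beta\gamma=q^k$, and one factor $(q)_k$ becomes $(q)_{k-1}$. Otherwise (3) does not change, and $\beta\gamma=0$ because such a coordinate blocks $e_{ij}$ or $e_{ji}$.

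When one member of the pair is on its outer side, the other is on its inner side. So the contributions of the pair on the two sides of the hyperplane are
$$a\big[(f+\beta f')(g+\gamma g')+(1-\beta\gamma)f'g'\big]$$
and
$$a\big[(f'+\gamma f)(g'+\beta g)+(1-\beta\gamma)fg\big].$$
Both equal $a\,[fg+f'g'+\beta f'g+\gamma fg']$.

**Step 2: for decreasing $\theta$, $Z=\dim_qM_\Lambda$.** By (a), the weight $\Lambda$ part of $L_\mu$ is free of rank one over $A$. It contains the degree $0$ vector $v_\Lambda$. So $v_\Lambda$ is a basis of the weight $\Lambda$ part of $W(\mu)=L_\mu/A_+L_\mu$.

If $\mu\neq\Lambda$, choose $i<j$ with $\mu_i<\mu_j$. In the quotient $W(\mu+\theta)$ of $W(\mu)$ we have $E_{ij}^{\mu_j-\mu_i}v_\mu=0$. By (5), $v_\Lambda$ vanishes there too. So only $\mu=\Lambda$ contributes, and by (a)
$$Z=\dim_qA\cdot\dim_qW^o(\Lambda)=\dim_qM_\Lambda.$$

**Step 3: increasing $\theta$.** Now $W(\mu+\theta)=D_\mu$. Its image in $L/A_+L$ contains $v_\Lambda$, so $f(\mu+\theta)\ge1$.

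Take any maximal chain of upper sets $Y$ of $\mathcal O$. It filters $M_\Lambda=M_{\mathcal O}$, and by (11) each layer $M_Y/M_{Y\setminus\mu}$ is a quotient of $\mathbb U^o_\mu$. With Nakayama's lemma this gives
$$\dim_qM_\Lambda\ \le\ \sum_\mu\dim_q\mathbb U^o_\mu\ \le\ \sum_\mu\dim_q\mathcal A_\mu\cdot\dim_qU^o_\mu\ \le\ Z\ =\ \dim_qM_\Lambda.$$
So equality holds throughout. The first equality says that every map $\mathbb U^o_\mu\to M_Y/M_{Y\setminus\mu}$ is an isomorphism. The second says that every $\mathbb U^o_\mu$ is free over $\mathcal A_\mu$. This proves (c) and completes the proof of Theorem 4. ∎

## 7. Proof of Theorem 2

Let $\mathbf I=\mathbf N\rtimes\mathbf T$ be the Iwahori group of $SL_n$, where $\mathbf T$ is the diagonal torus. The group $\mathbf N$ is pro-unipotent, so $\Bbbk[\mathbf N]$ is the graded dual of $U(\mathfrak n)$. Hence the bimodule $\Bbbk[\mathbf I]=\Bbbk[\mathbf N]\otimes\Bbbk[\mathbf T]$ is the restricted dual $R^\vee$. The character $\chi_\mu$ of $\mathbf I$ is the functional dual to $1_\mu$.

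In [FMO], $\mathcal G_\lambda$ consists of the functions $\Psi$ such that $\chi_\mu\in\mathcal U\Psi\mathcal U$ only for $\mu\preceq\lambda$. We have
$$\chi_\mu\in\mathcal U\Psi\mathcal U\iff\Psi(\mathcal U1_\mu\mathcal U)\ne0.$$
The forward implication is clear. Conversely, taking a weight component gives a nonzero functional in $\mathcal U\Psi\mathcal U$ supported on $U(\mathfrak n)1_\mu$. Translating it by an element of $U(\mathfrak n)$ of maximal height on which it is nonzero gives a nonzero multiple of $\chi_\mu$.

For a finite lower set $B\subset\mathcal P$, let $\mathcal G_B$ be the annihilator of $J_{\mathcal P\setminus B}$. We have just shown that $\mathcal G_\lambda=\mathcal G_{\{\mu\preceq\lambda\}}$. If $\mu$ is maximal in $B$, Theorem 4 says that restriction to $\mathcal U1_\mu\mathcal U$ gives an exact sequence
$$0\to\mathcal G_{B\setminus\mu}\to\mathcal G_B\to\mathbb T_\mu^\vee\to0.$$
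In particular, the subspace $\mathcal G_\mu\subset\mathcal G_B$ already maps onto $\mathbb T_\mu^\vee$. So $\mathcal G_B=\mathcal G_{B\setminus\mu}+\mathcal G_\mu$, and by induction $\mathcal G_B=\sum_{\mu\in B}\mathcal G_\mu$. Taking $B=\{\mu\preceq\lambda\}$ in the exact sequence gives
$$\mathcal G_\lambda\Big/\sum_{\mu\prec\lambda}\mathcal G_\mu\cong\mathbb T_\lambda^\vee.\qquad∎$$

**Remark.** Taking characters in Theorem 4 for $\mathfrak{gl}_n$ and summing over $N$ gives
$$\prod_{i\le j}\frac1{1-x_iy_j}\prod_{i,j}\frac1{(qx_iy_j;q)_\infty}=\sum_{\lambda\in\mathbb Z^n_{\ge0}}\dim_q\mathcal A_\lambda\cdot\operatorname{ch}D_\lambda(x)\cdot\operatorname{ch}U^o_\lambda(y).$$
The formulas $\operatorname{ch}D_\lambda=E_\lambda(x;q,0)$ and $\operatorname{ch}U^o_\lambda=E_\lambda(y;q^{-1},\infty)$ of [S, I, FKM] are neither used nor reproved here. With them, the display becomes the Mimachi–Noumi identity at $t=0$, which was the input of the original proof.
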